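\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\D}{\mathcal{D}^{s}_{\mu}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks[3]

\begin{document}

\title[Conjugate points on surfaces of revolution]
{Conjugate points in the incompressible Euler flow on spheres, ellipsoids and other surfaces of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conjugate points along incompressible Euler flows on a rotationally symmetric surface are studied. Tauchi and Yoneda found them along the zonal flows on an oblate ellipsoid which vanish near the poles, by a criterion that fails on the sphere. We show that all nonzero zonal flows have conjugate points if and only if the Gaussian curvature is positive away from the poles. This settles the problem for zonal flows on the sphere and on all ellipsoids of revolution. We also find infinitely many conjugate points along non-zonal stationary flows with isolated stagnation points whose vorticity decreases with the stream function, and along time dependent flows with enough angular momentum. On the sphere any nonzero angular momentum is enough, and the resulting bound for the first conjugate time is sharp.
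\end{abstract}

\maketitle

\section{Introduction}

The atmospheres of the giant planets are organized into long-lived zonal jets, and these planets are visibly flattened. It is natural to ask how the shape of a surface affects the stability of a jet on it. Tauchi and Yoneda \cite{TY} approached this question through Arnold's description \cite{A} of ideal flows as geodesics in a diffeomorphism group. There a conjugate point means that nearby fluid motions reconverge to first order, which is a weak form of Lagrangian stability. Their results distinguish an oblate ellipsoid from the sphere. In this paper we determine exactly on which rotationally symmetric surfaces all zonal flows have conjugate points. We then treat flows which are not zonal or not stationary.

We first fix the setting. Let $(M,g)$ be a closed surface with area form $\mu$, and let $s>3$. The group $\D(M)$ of area preserving $H^s$ diffeomorphisms carries the right invariant metric $(V,W)=\int_M\langle V,W\rangle\mu$, whose norm we denote by $\|\cdot\|$ (see \cite{EM}). A curve $\eta(t)$ starting at the identity $e$ is a geodesic exactly when $u=\dot\eta\circ\eta^{-1}$ solves the Euler equations
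\begin{equation}\label{euler}
\partial_tu+\nabla_uu=-\operatorname{grad}p,\qquad \operatorname{div}u=0,\qquad u|_{t=0}=u_0 .
\end{equation}
In two dimensions the solutions exist for all time.

\begin{definition}
The point $\eta(t)$, $t>0$, is \emph{conjugate} to $e$ if the differential of the exponential map at $tu_0$ is not bijective. We say that the flow $u$ \emph{has a conjugate point} (resp.\ \emph{infinitely many conjugate points}) if this happens for some $t>0$ (resp.\ infinitely many $t>0$).
\end{definition}

This differential is Fredholm of index zero \cite{EMP}, so it is injective if and only if it is surjective. The first examples of conjugate points are due to Misio{\l}ek \cite{M93,M96}. By \cite{M96}, a stationary solution $V$ has a conjugate point if
\[
MC_{V,W}:=(\nabla_V[V,W]+\nabla_{[V,W]}V,\,W)>0
\]
for some $W\in T_e\D(M)$. This is called the \emph{M-criterion}.

Our surfaces are the rotationally symmetric manifolds of \cite{TY}, recalled in Section \ref{sec:rsm}. They have coordinates $(r,\theta)$, where $r$ is arc length along a meridian. We write $K$ for the Gaussian curvature and $Z=\partial_\theta$ for the rotation field. A \emph{zonal flow} is a field $V=F(r)Z$; it is a stationary solution of \eqref{euler}. The main examples of surfaces are the ellipsoids
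\[
M_a=\{(x,y,z)\in\R^3\mid x^2+y^2=a^2(1-z^2)\},\qquad a>0 .
\]

The main theorem of \cite{TY} says that for $a>1$ every nonzero zonal flow on $M_a$ supported away from the poles satisfies the M-criterion. The same paper shows that no zonal flow on $S^2=M_1$ does. The closest later work is that of Preston \cite{P}. He let the variation field drift along the streamlines and obtained a stronger sufficient condition. For zonal flows he deduced conjugate points when $F$ is a nonzero constant, and when $F$ has a nondegenerate critical point at which $KF/\ddot F>9/16$ (or $>9/4$, at a pole). For $K>0$ the latter conditions require a sufficiently flat local minimum of $|F|$. Our first main theorem needs no condition on $F$.

\begin{theorem}\label{thm:zonal}
Let $s>3$ and let $M$ be a rotationally symmetric manifold. The following are equivalent.
\begin{enumerate}
\item[(i)] $K>0$ at every point other than the two poles.
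\item[(ii)] Every nonzero zonal flow in $T_e\D(M)$ has a conjugate point.
\item[(iii)] Every nonzero zonal flow in $T_e\D(M)$ has infinitely many conjugate points.
\end{enumerate}
In particular, {\rm (iii)} holds on $M_a$ for every $a>0$.
\end{theorem}

By contrast, a nonzero zonal flow on $M_a$ satisfies the M-criterion if and only if $a>1$ (Corollary \ref{cor:MC}). So the threshold $a=1$ is a feature of that criterion, and conjugate points persist on both sides of it.

Non-zonal examples have mostly been found by computing with particular eigenfunctions. Kolmogorov flows on the torus were treated in \cite{M96,DMSY,P,LP}. On the sphere, Benn \cite{B} treated certain Rossby--Haurwitz waves, and Suri \cite{S} treated most of the standard harmonics $Y_{\ell m}$ with $m\ne0$. The next two theorems require no explicit formula for the flow, and no assumption on $K$.

\begin{theorem}\label{thm:steady}
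Let $s>3$ and let $M$ be a rotationally symmetric manifold. Let $V\in T_e\D(M)$ be a non-zonal stationary solution with stream function $\psi$. Suppose that $V$ has finitely many zeros and that $\langle\nabla\Delta\psi,\nabla\psi\rangle\le0$ on $M$. Then $V$ has infinitely many conjugate points.
\end{theorem}

The sign condition holds whenever $\Delta\psi=f(\psi)$ with $f'\le0$, in particular for eigenfunctions of $\Delta$.

\begin{theorem}\label{thm:time}
Let $s>3$, let $M$ be a rotationally symmetric manifold, and let $u$ solve \eqref{euler} with $u_0\in T_e\D(M)$.
\begin{enumerate}
\item[(i)] There is $\delta<1$, depending only on $M$, such that $u$ has infinitely many conjugate points whenever $|(u_0,Z)|>\delta\|u_0\|\|Z\|$.
\item[(ii)] For $M=M_a$ with $a$ near $1$, one can take $\delta=C|a-1|^{1/2}$ with an absolute constant $C$.
\item[(iii)] Let $M=S^2$, and suppose that the $L^2$ projection of $u_0$ onto the Killing fields is a rotation with angular speed $\Omega>0$. Then for every $k\ge1$ there are at least $2k$ conjugate points, counted with multiplicity, in $0<t\le2\pi k/\Omega$.
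\end{enumerate}
\end{theorem}

Part (iii) applies to an open dense set of initial data. Its bound $2\pi/\Omega$ for the first conjugate time is attained by the rigid rotation (see \cite[Example 1]{P}). The three theorems together complete the results of \cite{B,S} for the non-rotating sphere.

\begin{cor}\label{cor:RH}
On $S^2$, let $u_0\neq0$ have stream function $Y_1+Y_\ell$, where $Y_1$ and $Y_\ell$ are arbitrary real spherical harmonics of degrees $1$ and $\ell\ge2$, either of which may vanish. Then $u$ has infinitely many conjugate points. That is, the conclusion holds for every spherical harmonic and every Rossby--Haurwitz wave.
\end{cor}

\begin{remark}
On a compact semisimple Lie group with a one-sided invariant metric, every nonconstant geodesic has a conjugate point \cite{LLP}. We do not prove or disprove the same statement for $\D(S^2)$ or $\D(M_a)$. On the sphere, the flows left open have zero angular momentum, and are either time dependent or stationary but outside the scope of Theorems \ref{thm:zonal} and \ref{thm:steady}.
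\end{remark}

Section \ref{sec:pre} recalls the second variation and gives a necessary and sufficient condition for a stationary flow to have a conjugate point. Section \ref{sec:rsm} describes the surfaces, and Section \ref{sec:comp} contains three formulas for the second variation on them. The main theorems are proved in Sections \ref{sec:zonal} and \ref{sec:nonzonal}. Three auxiliary lemmas are proved in the appendices.

\section{Preliminary}\label{sec:pre}

From now on $s>3$ and $M$ is oriented and diffeomorphic to $S^2$. Integrals over $M$ are taken with respect to $\mu$. Let $\nabla^\perp\phi$ be the gradient of $\phi$ rotated by $\pi/2$, and put $\{\phi_1,\phi_2\}=\langle\nabla^\perp\phi_1,\nabla\phi_2\rangle$. The integral $\int_M\phi_1\{\phi_2,\phi_3\}$ is alternating in its three arguments. Every divergence-free field has a stream function. For a solution of \eqref{euler} we write
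\[
u=\nabla^\perp\psi,\qquad \omega=\curl u=\Delta\psi .
\]
By the Sobolev embedding, $\psi$ is $C^3$ and $\omega$ is $C^1$ in space. Vector fields act on functions as derivations, so $u\phi=\{\psi,\phi\}$.

A \emph{test function} on $[0,T]$ is a real $\phi\in C^1([0,T];H^2(M))$ with $\phi(0)=\phi(T)=0$. It defines the field $\nabla^\perp\phi(t)\circ\eta(t)$ along the geodesic. We use two known results.

\begin{fact}[{\cite[Corollary 9]{P}}]
The second variation of the energy in the direction of this field is
\begin{equation}\label{index}
I(\phi)=\int_0^T\!\!\int_M\big(|\nabla\chi|^2+\chi\{\omega,\phi\}\big)\,dt,
\qquad \chi=\partial_t\phi+\{\psi,\phi\}.
\end{equation}
\end{fact}

\begin{fact}[{\cite[Theorem 8.2]{MP}}]\label{morse}
For a finite geodesic segment from $e$ in $\D(M)$, the index of the second variation is finite. It equals the number of points conjugate to $e$ along the segment, counted with multiplicity.
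\end{fact}

Every smooth field along $\eta$ vanishing at the ends comes from a test function. Moreover $I$ is continuous on test functions, and the smooth ones are dense. So the index may be computed on test functions. Test functions supported in disjoint time intervals are $I$-orthogonal, and Fact \ref{morse} gives the following.

\begin{lem}\label{lem:many}
Suppose that every sufficiently long interval in $[0,\infty)$ supports a test function with $I(\phi)<0$. Then $u$ has infinitely many conjugate points.
\end{lem}

Now let $u=V$ be stationary, so that $\{\psi,\omega\}=0$. For $\lambda\in\R$ and $\varphi\in H^2(M;\C)$ define
\begin{equation}\label{Q}
Q_\lambda(\varphi)=\|\nabla(V-i\lambda)\varphi\|^2+\Re\int_M\{\omega,\varphi\}\,\overline{(V-i\lambda)\varphi}.
\end{equation}
This form is continuous on $H^2$. For real $\varphi$ one has $Q_0(\varphi)=-MC_{V,\nabla^\perp\varphi}$ (see \cite[Section 2]{LP}). The parameter $\lambda$ plays the role of Preston's drift, and the next proposition shows that it detects all conjugate points.

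\begin{prop}\label{prop:crit}
If $Q_\lambda(\varphi)<0$ for some $\lambda$ and $\varphi$, then $V$ has infinitely many conjugate points. Otherwise it has none.
\end{prop}

\begin{proof}
Let $\phi=\alpha(t)e^{-i\lambda t}\varphi$ with a real $\alpha\in C_c^\infty(0,T)$. The terms containing $\alpha\dot\alpha$ have constant coefficients and integrate to zero. Hence
\[
I(\Re\phi)+I(\Im\phi)=Q_\lambda(\varphi)\int\alpha^2dt+\|\nabla\varphi\|^2\int\dot\alpha^2dt .
\]
If $Q_\lambda(\varphi)<0$, this is negative for a suitable $\alpha$ on any long enough interval, and Lemma \ref{lem:many} applies.

Conversely, extend a test function $\phi$ by zero and put $\hat\phi(\lambda)=\int e^{i\lambda t}\phi(t)\,dt$. Plancherel's theorem gives $2\pi I(\phi)=\int_\R Q_\lambda(\hat\phi(\lambda))\,d\lambda$. If all $Q_\lambda$ are nonnegative, the index is zero for every $T$, and we conclude by Fact \ref{morse}.
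\end{proof}

\section{Rotationally symmetric manifolds}\label{sec:rsm}

\begin{definition}[cf.\ \cite{TY}]
A \emph{rotationally symmetric manifold} is a smooth closed surface
\[
M=\{(c(r)\cos\theta,\ c(r)\sin\theta,\ c_2(r))\mid -d\le r\le d,\ \theta\in\R\}\subset\R^3
\]
with the induced metric, where $\dot c^2+\dot c_2^2=1$, $c(\pm d)=0$, and $c>0$, $\dot c_2>0$ on $(-d,d)$. The points $r=\pm d$ are the \emph{poles}.
\end{definition}

We have $g=dr^2+c^2d\theta^2$, $\mu=c\,dr\wedge d\theta$ and $\dot c(\pm d)=\mp1$. Let $S$ be the shape operator and $\kappa$ the principal curvature in the direction of $Z$. Then
\begin{equation}\label{curv}
K=-\frac{\ddot c}{c},\qquad \kappa^2=\frac{1-\dot c^2}{c^2}.
\end{equation}
Both functions are bounded. Away from the poles, $|\dot c|<1$ and so $\kappa\ne0$.

The Killing field $Z$ equals $\nabla^\perp H$, where $H=H(r)$ is the smooth function on $M$ with $\dot H=c$. Also $\curl Z=2\dot c$, so that
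\begin{equation}\label{killing}
\nabla^\perp\curl Z=-2KZ .
\end{equation}

On $M_a$ put $D=(c^2+a^4c_2^2)^{1/2}$. The principal curvatures are $\kappa=1/D$ and $a^4/D^3$. Therefore
\begin{equation}\label{ell}
K=\frac{a^4}{D^4}>0,\qquad K-\kappa^2=\frac{(a^2-1)c^2}{D^4}.
\end{equation}

Finally, let $V=F(r)Z\in T_e\D(M)$. Since $V$ is $C^2$, the function $cF$ is $C^2$ on $[-d,d]$, and it vanishes at the ends. Hence $F\in C^1[-d,d]\cap C^2(-d,d)$.

\section{Computations on rotationally symmetric manifolds}\label{sec:comp}

We begin with zonal flows. For $\sigma\in\R$ and a real Lipschitz function $h$ on $[-d,d]$, put
\begin{equation}\label{q}
q_\sigma(h)=\int_{-d}^{d}c^3\Big((F-\sigma)^2\big(\dot h^2+\kappa^2h^2\big)-(F^2-\sigma^2)Kh^2\Big)dr .
\end{equation}
This is a rewriting of the functional in \cite[Theorem 1]{P}, where its negativity is shown to be sufficient for a conjugate point.

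\begin{prop}\label{prop:q}
The zonal flow $V=FZ$ has infinitely many conjugate points if $q_\sigma(h)<0$ for some $\sigma$ and $h$. Otherwise it has none.
\end{prop}

\begin{proof}
The form $Q_\lambda$ is invariant under rotations, so it splits over the Fourier modes $\varphi=w(r)e^{ik\theta}$ of a smooth function. For $k=0$ it equals $\lambda^2\|\nabla\varphi\|^2\ge0$.

Let $k\neq0$. Then $w(\pm d)=0$, so $w=ch$ with $h$ smooth on $[-d,d]$. The real and imaginary parts of $w$ decouple, so we take $w$ real. Put $\sigma=\lambda/k$ and $U=F-\sigma$. Then
\[
\frac{Q_\lambda(\varphi)}{2\pi k^2}=\int_{-d}^d\Big(c\,\big(\partial_r(Uw)\big)^2+\frac{k^2U^2w^2}{c}+\dot\omega\,Uw^2\Big)dr,
\qquad \omega=c\dot F+2\dot cF .
\]
The first term is $cU^2\dot w^2+c\dot F\,\partial_r(Uw^2)$. Integrating by parts, we obtain
\[
\int_{-d}^d\Big(U^2\Big(c\dot w^2+\frac{k^2w^2}{c}\Big)+2U\,\partial_r(\dot cF)\,w^2\Big)dr .
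\]
Next, $2U\partial_r(\dot cF)=\dot c\,\partial_r(U^2)+2UF\ddot c$ and $2UF-U^2=F^2-\sigma^2$. A second integration by parts gives
\[
\int_{-d}^d\Big(U^2\Big(c\dot w^2-2\dot cw\dot w+\frac{k^2w^2}{c}\Big)-(F^2-\sigma^2)Kcw^2\Big)dr .
\]
There are no boundary terms because $w(\pm d)=0$. By \eqref{curv},
\begin{equation}\label{wh}
c\dot w^2-2\dot cw\dot w+\frac{w^2}{c}=c^3(\dot h^2+\kappa^2h^2).
\end{equation}
We conclude that
\begin{equation}\label{modes}
Q_{k\sigma}(che^{ik\theta})=2\pi k^2\Big(q_\sigma(h)+(k^2-1)\int_{-d}^d cU^2h^2dr\Big).
\end{equation}

Thus all $Q_\lambda$ are nonnegative if all $q_\sigma$ are. Suppose instead that $q_\sigma(h)<0$. By approximation in $H^1(-d,d)$ we may take $h$ smooth and constant near $\pm d$. Then $\varphi=che^{i\theta}=h(r)(x+iy)$ is smooth on $M$ and $Q_\sigma(\varphi)<0$. Proposition \ref{prop:crit} completes the proof.
\end{proof}

\begin{cor}\label{cor:MC}
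Let $V$ be a nonzero zonal flow on $M_a$. If $a>1$, then $MC_{V,W}>0$ for $W=\nabla^\perp x$. If $a\le1$, then $MC_{V,W}\le0$ for all $W$.
\end{cor}

\begin{proof}
We have $q_0(h)=\int c^3F^2(\dot h^2-(K-\kappa^2)h^2)\,dr$. By \eqref{ell}, $q_0\ge0$ for $a\le1$, and then $Q_0\ge0$ by \eqref{modes}. For $a>1$ we get $2Q_0(x)=Q_0(x+iy)=2\pi q_0(1)<0$.
\end{proof}

Our second formula concerns an arbitrary stationary flow.

\begin{prop}\label{prop:H}
Let $V=\nabla^\perp\psi$ be stationary. Let $\xi,\xi_0\in C^2(M)$ be real with $\{\omega,\xi_0\}=V\xi_0=0$. Then
\[
Q_\lambda(H+\xi_0+i\lambda\xi)
=\lambda^2\Big(\|\nabla(V\xi-\xi_0-H)\|^2+\int_M\{\omega,\xi\}V\xi\Big)+\lambda^4\|\nabla\xi\|^2 .
\]
\end{prop}

\begin{proof}
Since $VH=-\partial_\theta\psi$ and $\partial_\theta$ commutes with $\Delta$, we have
\begin{equation}\label{commute}
\Delta(VH)=\{\omega,H\}.
\end{equation}
For $\varphi=H+\xi_0+i\lambda\xi$,
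\[
(V-i\lambda)\varphi=VH+\lambda^2\xi+i\lambda(V\xi-\xi_0-H),\qquad
\{\omega,\varphi\}=\{\omega,H\}+i\lambda\{\omega,\xi\}.
\]
Insert these into \eqref{Q}. The terms without $\lambda$ are $\|\nabla VH\|^2+\int_M VH\,\{\omega,H\}$, and they cancel by \eqref{commute}. Apart from the terms in the statement, there remains $\lambda^2$ times
\[
2(\nabla VH,\nabla\xi)+\int_M\xi\{\omega,H\}-\int_MH\{\omega,\xi\}-\int_M\xi_0\{\omega,\xi\}.
\]
The first three terms are $-2$, $1$ and $1$ times $\int_M\xi\{\omega,H\}$. The last one equals $\int_M\xi\{\omega,\xi_0\}=0$.
\end{proof}

The third formula holds for time dependent flows. It is obtained by summing the second variation over the coordinate functions of an embedding, a device familiar from \cite{LS}. For $\sigma\in\R$ let
\begin{equation}\label{T}
\mathcal T_\sigma(u)=\int_M\Big(|S(u-\sigma Z)|^2-K\big(|u|^2-\sigma^2|Z|^2\big)\Big).
\end{equation}
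This expression contains no derivative of $u$.

\begin{prop}\label{prop:trace}
Let $u$ solve \eqref{euler}. Let $\Phi(t)=(\Phi_1,\Phi_2,\Phi_3):M\to\R^3$ be the inclusion followed by the rotation through the angle $-\sigma t$ about the $z$-axis. For real $\alpha\in C_c^\infty(0,T)$,
\[
\sum_{j=1}^3I(\alpha\Phi_j)=\int_0^T\Big(\alpha^2\,\mathcal T_\sigma(u(t))+2\operatorname{Area}(M)\,\dot\alpha^2\Big)dt .
\]
\end{prop}

\begin{proof}
Put $w=u-\sigma Z$ and $\chi_j=\partial_t\Phi_j+u\Phi_j$. Then $(\chi_1,\chi_2,\chi_3)=d\Phi(w)$. Since $\Phi(t)$ is an isometric embedding with shape operator $S$, we have
\begin{gather*}
\sum_j|\nabla\Phi_j|^2=2,\qquad \sum_j\langle\nabla\Phi_j,\nabla\chi_j\rangle=\operatorname{div}w=0,\\
\sum_j|\nabla\chi_j|^2=|\nabla w|^2+|Sw|^2,\qquad \sum_j\chi_j\{\omega,\Phi_j\}=\langle w,\nabla^\perp\omega\rangle .
\end{gather*}
Also $\int_M\Phi_j\{\omega,\Phi_j\}=0$. So in \eqref{index} the coefficient of $\dot\alpha^2$ is as stated, and that of $\alpha\dot\alpha$ vanishes.

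Bochner's formula gives $\int_M|\nabla w|^2=\int_M((\curl w)^2-K|w|^2)$. Moreover $\int_M\langle w,\nabla^\perp\omega\rangle=-\int_M\omega\curl w$. Hence the coefficient of $\alpha^2$ is
\[
\int_M\big(|Sw|^2-K|w|^2-\sigma\curl Z\,\curl w\big).
\]
By \eqref{killing}, $\int_M\curl Z\curl w=2\int_MK\langle Z,w\rangle$. Finally, $|w|^2+2\sigma\langle Z,w\rangle=|u|^2-\sigma^2|Z|^2$.
\end{proof}

\section{The main theorems: zonal flows}\label{sec:zonal}

In Theorem \ref{thm:zonal}, (iii) obviously implies (ii), and the last sentence follows from \eqref{ell}. We prove the two other implications in turn.

The weight of $\dot h^2$ in \eqref{q} vanishes where $F=\sigma$, so $h$ may jump there at no cost. Such step displacements are known in the stability theory of planar vortices at azimuthal wave number one; see \cite{SR}. We use them at a maximum of $|F|$.

\begin{proof}[Proof of Theorem \ref{thm:zonal}, {\rm (i)}$\Rightarrow${\rm (iii)}]
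Let $F\not\equiv0$. By Proposition \ref{prop:q} it suffices to derive a contradiction from the assumption that $q_\sigma\ge0$ for all $\sigma$. Replacing $(F,\sigma)$ by $(-F,-\sigma)$, we may assume that $m:=\max F>0$.

Let $\sigma>0$, put $U=F-\sigma$, and let $J$ be a component of $\{U>0\}\subset[-d,d]$. Define $h_n=\min\{1,nU\}$ on $J$ and $h_n=0$ elsewhere. This function is Lipschitz, and $U^2\dot h_n^2\le\dot F^2\mathbf 1_{\{0<U<1/n\}}$. We let $n\to\infty$ in $q_\sigma(h_n)\ge0$ and use $F^2-\sigma^2\ge2\sigma U$. The result is
\begin{equation}\label{key}
2\sigma\int_Jc^3KU\,dr\le\int_Jc^3\kappa^2U^2dr .
\end{equation}

If $K>0$ at the poles as well, then \eqref{key} gives $2\sigma\min K\le(m-\sigma)\max\kappa^2$ for $0<\sigma<m$. This is false for $\sigma$ near $m$. The proof is therefore complete for all ellipsoids. The remaining steps allow $K$ to vanish at a pole.

\emph{Step 1.} There are no $r_1<r_2<r_3$ in $(-d,d)$ with $F(r_2)>\max\{F(r_1),F(r_3),0\}$. Otherwise we could apply the preceding argument on $[r_1,r_3]$, where $K$ has a positive minimum, with $\sigma$ just below $\max_{[r_1,r_3]}F$.

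Also, $F$ is not identically $m$ on any interval. Otherwise, as $\sigma\uparrow m$, the left side of \eqref{key} would be at least a positive constant times $m-\sigma$, while the right side is $O((m-\sigma)^2)$.

These two facts show that $F<m$ on $(-d,d)$. By symmetry we may assume $F(-d)=m$. We now regard all functions as functions of $\rho=r+d$.

\emph{Step 2.} Choose $\rho_1>0$ such that $\dot c\ge1/2$ and $F>m/2$ on $[0,\rho_1]$. After decreasing $\rho_1$, we may assume that $F$ attains its minimum over $[0,\rho_1]$ at $\rho_1$. Then $F$ is nonincreasing on $[0,\rho_1]$ by Step 1. For $F(\rho_1)<\sigma<m$, one component of $\{U>0\}$ is $J=[0,R)$ with $R<\rho_1$, and $R\to0$ as $\sigma\uparrow m$.

Put $G=1-\dot c^2=c^2\kappa^2$. Then $G=O(\rho^2)$, and $\dot G=2Kc\dot c>0$ on $(0,\rho_1]$. Since $\rho/2\le c\le\rho$, we have $c^3K\ge\rho^2\dot G/8$ and $c^3\kappa^2\le\rho G$. So \eqref{key} implies
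\begin{equation}\label{key2}
0<A:=\int_0^RU\rho^2\dot G\,d\rho\le\frac8m\int_0^RU^2\rho\,G\,d\rho .
\end{equation}

\emph{Step 3.} Because $G(\rho)/\rho\to0$, there are arbitrarily small $Y>0$ with $G(Y/2)\le G(Y)/2$. Fix $N>0$, take such a $Y\le1/N$ small enough, and put $\sigma=F(Y)-NY^2$. Then $R>Y$, and $U\ge NY^2$ on $[Y/2,Y]$. Hence
\[
A\ge NY^4G(Y)/8 .
\]
Let $\Lambda=1+\max|\dot F|$. On $[0,Y]$ we have $U\le\Lambda Y$, so
\[
\int_0^YU^2\rho\,G\,d\rho\le\Lambda^2Y^4G(Y)\le\frac{8\Lambda^2}{N}A .
\]
On $[Y,R]$ we have $U\le NY^2$. Since $U$ is nonincreasing,
\[
U(\rho)G(\rho)\le NY^2G(Y)+\int_Y^\rho U\dot G\le\frac{9A}{Y^2}
\]
there, and thus $\int_Y^RU^2\rho\,G\,d\rho\le5NR^2A$. Now \eqref{key2} gives
\[
m\le 64\Lambda^2/N+40NR^2 .
\]
This is false if we first take $N$ large and then $Y$, hence $R$, small.
\end{proof}

For the converse we show that a narrow jet placed where $K\le0$ has no conjugate point. Let
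\[
f(y)=\exp\Big(-\frac{y^2}{1-y^2}\Big)\quad(|y|<1),\qquad f(y)=0\quad(|y|\ge1).
\]
The following inequalities are proved in Appendix 1. What matters is that their constants do not depend on $\sigma$.

\begin{lem}\label{lem:hardy}
Let $\sigma\in\R$, $U=f-\sigma$, and let $h$ be a real Lipschitz function on $[0,1]$. Then
\begin{align}
\int_0^1(f^2-\sigma^2)_+\,y^2h^2\,dy&\le7\int_0^1U^2(h'^2+h^2)\,dy,\label{hardy1}\\
\int_0^1(\sigma^2-f^2)_+\,h^2\,dy&\le4\sigma^2h(1)^2+16\int_0^1U^2h'^2\,dy .\label{hardy2}
\end{align}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:zonal}, {\rm (ii)}$\Rightarrow${\rm (i)}]
Suppose that (i) fails. Then either $K<0$ at some $r_0\in(-d,d)$, or $K\ge0$ everywhere and $K$ vanishes at some $r_0\in(-d,d)$. In both cases there is $C$ such that
\begin{equation}\label{Kbound}
-C\le c^3K\le C(r-r_0)^2\quad\text{near }r_0 .
\end{equation}
Let $F(r)=f((r-r_0)/\varepsilon)$ and $r_\pm=r_0\pm\varepsilon$. We show that $q_\sigma\ge0$ for all $\sigma$ when $\varepsilon$ is small.

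Outside $[r_-,r_+]$ we have $F=0$. Put $w=ch$. By \eqref{wh}, the integrand of \eqref{q} there is
\[
\sigma^2\Big(c\dot w^2+\frac{w^2}{c}-\partial_r(\dot cw^2)\Big)\ \ge\ \sigma^2\,\partial_r\big((\pm1-\dot c)w^2\big),
\]
for either sign. We use the upper sign on $[-d,r_-]$ and the lower sign on $[r_+,d]$. These two intervals then contribute at least
\[
\sigma^2(1-\dot c(r_-))\,w(r_-)^2+\sigma^2(1+\dot c(r_+))\,w(r_+)^2 .
\]

Near $r_0$, the functions $c^3$, $c^3\kappa^2$ and $c^2(1\pm\dot c)$ are bounded below by some $\beta>0$. On each half of $[r_-,r_+]$ use the variable $y=|r-r_0|/\varepsilon$. By \eqref{Kbound}, this half and the adjacent outer interval together contribute at least
\begin{multline*}
\beta\Big(\frac1\varepsilon\int_0^1U^2h'^2dy+\varepsilon\int_0^1U^2h^2dy+\sigma^2h(1)^2\Big)\\
-C\varepsilon^3\int_0^1(f^2-\sigma^2)_+y^2h^2dy-C\varepsilon\int_0^1(\sigma^2-f^2)_+h^2dy .
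\end{multline*}
By Lemma \ref{lem:hardy}, this is nonnegative once $\varepsilon$ is small in terms of $\beta$ and $C$ alone. By Proposition \ref{prop:q}, the smooth nonzero zonal flow $FZ$ has no conjugate point.
\end{proof}

\section{The main theorems: non-zonal flows}\label{sec:nonzonal}

To use Proposition \ref{prop:H} we need an approximation lemma, which is proved in Appendix 2.

\begin{lem}\label{lem:dense}
Let $\psi\in C^3(M)$ and suppose that $V=\nabla^\perp\psi$ has finitely many zeros. Then the functions $V\xi-\xi_0$, where $\xi,\xi_0\in C^2(M)$ and $V\xi_0=0$, are dense in $H^1(M)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:steady}]
Since $\{\psi,\omega\}=0$, away from the zeros of $V$ we can write $\nabla\omega=b\nabla\psi$. The function $b$ is continuous there, and $b\le0$ by hypothesis. It is invariant under the flow of $V$, because $\psi$ and $\omega$ are. We have $\{\omega,\xi\}=bV\xi$, so $V\xi_0=0$ implies $\{\omega,\xi_0\}=0$.

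Let $P$ be the orthogonal projection of $L^2(M)$ onto the functions invariant under the flow of $V$. We claim that
\begin{equation}\label{mass}
\int_Mb\,(H-PH)^2<0,
\end{equation}
where the value $-\infty$ is allowed. If not, then $H=PH$ almost everywhere on the invariant open set $\{b<0\}$, so $VH=0$ there. Then $\{\omega,H\}=bVH$ vanishes identically. By \eqref{commute}, $\partial_\theta\psi$ is harmonic, hence constant, hence zero. So $V$ is zonal, contrary to the hypothesis.

By Lemma \ref{lem:dense} there are $\xi_n,\xi_{0,n}\in C^2(M)$ with $V\xi_{0,n}=0$ and $V\xi_n-\xi_{0,n}\to H$ in $H^1$. The flow preserves $\mu$, so $PV\xi_n=0$. Applying $1-P$, we see that $V\xi_n\to H-PH$ in $L^2$. Along a subsequence the convergence holds almost everywhere. By Fatou's lemma and \eqref{mass}, for some $n$,
\[
\|\nabla(V\xi_n-\xi_{0,n}-H)\|^2+\int_Mb\,(V\xi_n)^2<0 .
\]
Fix this $n$. Proposition \ref{prop:H} gives $Q_\lambda(H+\xi_{0,n}+i\lambda\xi_n)<0$ for small $\lambda\ne0$, and Proposition \ref{prop:crit} applies.
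\end{proof}

\begin{remark}
The proof shows that the sign condition can be replaced by the assumptions that $b$ is bounded above and that \eqref{mass} holds. The same combination of $b$ and $1-P$ occurs in Lin's criterion for linear instability \cite{L}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:time}]
(i) The energy and $(u,Z)$ are conserved. So $u(t)=\Omega Z+v(t)$, where $(v(t),Z)=0$ and both $\Omega\in\R$ and $\|v(t)\|$ are constant. Put
\[
A=\int_M\kappa^2|Z|^2>0,\qquad B=\int_MK|Z|^2=-2\pi\int_{-d}^dc^2\ddot c\,dr=4\pi\int_{-d}^dc\,\dot c^2dr>0 .
\]
Take $\sigma=\Omega A/(A+B)$. Then
\[
\mathcal T_\sigma(\Omega Z)=(\Omega-\sigma)^2A-(\Omega^2-\sigma^2)B=-\frac{\Omega^2B^2}{A+B}.
\]
By \eqref{T}, with a constant $C$ depending only on $M$,
\[
\mathcal T_\sigma(u(t))\le-\frac{\Omega^2B^2}{A+B}+C\big(|\Omega|\,\|v\|+\|v\|^2\big).
\]
The hypothesis gives $\Omega\neq0$ and $\|v\|\le\delta^{-1}(1-\delta^2)^{1/2}|\Omega|\|Z\|$. For $\delta$ near $1$, the right side above is therefore a negative constant. By Proposition \ref{prop:trace}, every long enough interval supports an $\alpha$ such that $I(\alpha\Phi_j)<0$ for some $j$. Lemma \ref{lem:many} applies.

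(ii) Take $\sigma=\Omega/2$ instead, so that $\|\sigma Z\|\le\|u_0\|$. On $M_a$ both principal curvatures are $1+O(|a-1|)$, uniformly. Hence
\begin{align*}
\mathcal T_\sigma(u(t))&\le\|u-\sigma Z\|^2-\|u\|^2+\sigma^2\|Z\|^2+C|a-1|\,\|u_0\|^2\\
&=-\frac{(u_0,Z)^2}{2\|Z\|^2}+C|a-1|\,\|u_0\|^2 .
\end{align*}
We conclude as in (i).

(iii) We use variations which turn in a two-plane of the Lie algebra, as in \cite{LLP}. The projection of $u(t)$ onto the Killing fields is conserved. Choose the axes so that it equals $\Omega Z$. As $Z=\nabla^\perp z$, the degree one part of $\psi(t)$ is $\Omega z$ for all $t$.

Let $\phi(t)$ be a spherical harmonic of degree one for each $t$. Then $\nabla^\perp\phi$ is a Killing field, so $\{\omega,\phi\}=\Delta\{\psi,\phi\}$. Writing $\phi_t=\partial_t\phi$, we find that the inner integral in \eqref{index} equals
\[
(\nabla\chi,\nabla\phi_t)=2\int_M\chi\phi_t=2\int_M\big(\phi_t^2+\psi\{\phi,\phi_t\}\big)=2\int_M\big(\phi_t^2+\Omega\,\phi_t\,\partial_\theta\phi\big).
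\]
In the last step we used that $\{\phi,\phi_t\}$ is again a harmonic of degree one, so that $\psi$ may be replaced by $\Omega z$. For $\phi=\Re\big(\zeta(t)e^{-i\Omega t/2}(x+iy)\big)$ with complex $\zeta$, this gives
\[
I(\phi)=\frac{8\pi}{3}\int_0^T\Big(|\dot\zeta|^2-\frac{\Omega^2}{4}|\zeta|^2\Big)dt .
\]
If $T>2\pi k/\Omega$, the right side is negative definite on the complex span of $\sin(j\pi t/T)$, $1\le j\le k$. This space has real dimension $2k$. Apply Fact \ref{morse} and let $T\downarrow2\pi k/\Omega$.
\end{proof}

For Corollary \ref{cor:RH} we need one more lemma, proved in Appendix 3.

\begin{lem}\label{lem:harm}
A real spherical harmonic on $S^2$ with infinitely many critical points is invariant under the rotations about some axis.
\end{lem}

\begin{proof}[Proof of Corollary \ref{cor:RH}]
If $Y_1\ne0$, use Theorem \ref{thm:time} (iii). If $Y_1=0$, the flow is stationary with $\Delta\psi=-\ell(\ell+1)\psi$. If it is zonal about some axis, use Theorem \ref{thm:zonal}. Otherwise it has finitely many zeros by Lemma \ref{lem:harm}, and Theorem \ref{thm:steady} applies.
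\end{proof}

\section{Appendix 1: Two Hardy-type inequalities}

\begin{proof}[Proof of Lemma \ref{lem:hardy}]
If $\sigma\le0$, then $f^2\le U^2$ and $\sigma^2\le U^2$. The first bound gives \eqref{hardy1}. The second gives \eqref{hardy2}, because $h(y)^2\le2h(1)^2+2\int_0^1h'^2$.

Let $\sigma>0$. Define $y_0\in[0,1)$ by $f(y_0)=\min\{\sigma,1\}$. The function $f(y)e^{y^2}$ is nonincreasing on $[0,1]$. Consequently
\begin{align}
U&\ge\sigma\big(e^{y_0^2-y^2}-1\big)\ge\sigma y(y_0-y)&&(0\le y<y_0),\label{in}\\
-U&\ge\sigma\big(1-e^{-(y-y_0)^2}\big)\ge\tfrac12\sigma(y-y_0)^2&&(y_0\le y\le1).\label{out}
\end{align}

On $[0,y_0]$ put $p(y)=\int_y^{y_0}U$. Since $U$ decreases, $p\le(y_0-y)U$. So $\sigma yp\le U^2$ by \eqref{in}. Integration by parts gives
\[
\sigma\int_0^{y_0}Uy^2h^2=2\sigma\int_0^{y_0}yp\,(h^2+yhh')\le3\int_0^{y_0}U^2(h^2+h'^2).
\]
As $f^2-\sigma^2=U^2+2\sigma U$, this proves \eqref{hardy1}.

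On $[y_0,1]$ put $p(y)=\int_{y_0}^y|U|$. Then $p\le(y-y_0)|U|$ and $p(1)\le\sigma$. Let $X=\sigma\int_{y_0}^1|U|h^2$. Integration by parts, the Cauchy--Schwarz inequality and \eqref{out} give
\[
X=\sigma p(1)h(1)^2-2\sigma\int_{y_0}^1phh'\le\sigma^2h(1)^2+2\Big(\int_{y_0}^1U^2h'^2\Big)^{1/2}(2X)^{1/2}.
\]
Hence $X\le2\sigma^2h(1)^2+8\int_0^1U^2h'^2$. As $\sigma^2-f^2\le2\sigma|U|$, this proves \eqref{hardy2}.
\end{proof}

\section{Appendix 2: Approximation along streamlines}

\begin{proof}[Proof of Lemma \ref{lem:dense}]
Let $\nu$ be a bounded linear functional on $H^1(M)$ which vanishes on all the functions in question. We show that $\nu=0$. Let $\Sigma$ be the union of the finitely many critical level sets of $\psi$.

\emph{Closed orbits.} A nonconstant closed orbit of $V$ has an annular neighborhood with $C^2$ coordinates $(\psi,\tau)$, $\tau\in\R/\mathbb Z$, in which $V=\Theta(\psi)\partial_\tau$ with $\Theta>0$. A $C^2$ function compactly supported there is the sum of its $\tau$-average and a function $V\xi$ with $\xi\in C^2_c$. So $\nu$ vanishes near every such orbit. In particular $\operatorname{supp}\nu\subset\Sigma$.

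\emph{Other orbits.} Let $\gamma$ be a nonconstant orbit which is not closed. It lies in a critical level $\{\psi=\psi_0\}$. Each of its points has a flow box with coordinates $(\psi,\tau)$ in which $V=\partial_\tau$, and which meets $\Sigma$ only in the arc $\{\psi=\psi_0\}\subset\gamma$.

A $C^1$ function supported in the box and vanishing on the arc is an $H^1$ limit of functions supported off $\Sigma$. So $\nu$ annihilates it. A $C^2$ function $\zeta$ supported in the box with $\int\zeta(\psi_0,\tau)\,d\tau=0$ agrees on the arc with some $V\xi$, $\xi\in C_c^2$. So $\nu$ annihilates it too. It follows that in the box
\begin{equation}\label{nu}
\nu(\zeta)=k\int_\gamma\zeta\,d\tau
\end{equation}
for a constant $k$. Overlapping boxes give the same constant, so $k$ depends only on $\gamma$.

We show that $k=0$. The closure of $\gamma$ contains a zero of $V$, since otherwise $\gamma$ would be a compact component of a regular part of the level set. Take $p_j\in\gamma$ converging to this zero, and put $\rho_j=\epsilon|V(p_j)|$. Since $\nabla\psi$ is Lipschitz, we can fix $\epsilon>0$ so small that, in a chart around the zero, $\nabla\psi$ differs from $\nabla\psi(p_j)$ by at most a tenth of its length on the ball $B(p_j,4\rho_j)$. By the implicit function theorem, for large $j$ the set $\Sigma\cap B(p_j,\rho_j)$ lies in a single arc of $\gamma$. Also, the time that $\gamma$ spends in $B(p_j,\rho_j/2)$ is bounded below independently of $j$.

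Choose smooth $\zeta_j$ supported in $B(p_j,\rho_j)$, with $0\le\zeta_j\le1$, $\zeta_j=1$ on $B(p_j,\rho_j/2)$ and $|\nabla\zeta_j|\le C/\rho_j$. Then $\int_\gamma\zeta_j\,d\tau$ is bounded below, and \eqref{nu} holds for $\zeta_j$ by a partition of unity. But $\zeta_j$ is bounded in $H^1$ and tends to zero in $L^2$, so $\nu(\zeta_j)\to0$. Hence $k=0$.

Thus $\nu$ is supported in the finite zero set of $V$. In dimension two, the functions vanishing near a finite set are dense in $H^1$. Therefore $\nu=0$.
\end{proof}

\section{Appendix 3: Critical points of spherical harmonics}

\begin{proof}[Proof of Lemma \ref{lem:harm}]
Let $\psi$ be nonzero of degree $\ell\ge1$. We identify the complex quadric $x^2+y^2+z^2=1$ with the complement of the diagonal in $\mathbb P^1\times\mathbb P^1$ by
\[
x+iy=\frac{2\alpha\beta}{\beta-\alpha},\qquad x-iy=\frac{-2}{\beta-\alpha},\qquad z=\frac{\beta+\alpha}{\beta-\alpha}.
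\]
A rotation of $S^2$ acts on $\alpha$ and $\beta$ by the same M\"obius map, and the rotations act transitively on the diagonal. Define homogeneous polynomials $B_n$ of degree $n$ by
\[
(1+\tau\alpha)^\ell(1+\tau\beta)^\ell=\sum_{n=0}^{2\ell}B_n(\alpha,\beta)\,\tau^n .
\]
We have
\[
\frac{(1+\tau\alpha)(1+\tau\beta)}{\beta-\alpha}=-\frac{x-iy}2+\tau z+\tau^2\,\frac{x+iy}2 .
\]
The $\ell$-th power of the right side is the classical generating function of the spherical harmonics. So $B_n/(\beta-\alpha)^\ell$ is a nonzero harmonic of degree $\ell$ and order $n-\ell$. Thus
\[
\psi=\frac{B}{(\beta-\alpha)^\ell},\qquad B=\sum_{n=0}^{2\ell}a_nB_n .
\]
Since $\psi$ is real, $a_n=0$ if and only if $a_{2\ell-n}=0$.

We first check that $B_n$ has no multiple linear factor when $n<\ell$. The polynomial $b(\beta)=B_n(1,\beta)$ has degree $n$ and positive coefficients, so it does not vanish at $0$ or $1$. Differentiating the generating function gives
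\[
(\beta-\alpha)\partial_\alpha\partial_\beta B_n=\ell(\partial_\alpha B_n-\partial_\beta B_n).
\]
By homogeneity, this becomes
\[
(\beta-1)\big((n-1)b'-\beta b''\big)=\ell\big(nb-(\beta+1)b'\big).
\]
This linear equation is regular for $\beta\ne0,1$. A multiple root of $b$ would therefore force $b\equiv0$.

Now suppose that $\psi$ has infinitely many critical points. Its critical set in the complex quadric is algebraic, so it contains an irreducible curve. On this curve $\psi$ equals a constant $\psi_0$. The closure of the curve meets the diagonal, as does every curve in $\mathbb P^1\times\mathbb P^1$. After a rotation we may assume that it passes through $(0,0)$. Let $q(\alpha,\beta)=0$ be its irreducible equation.

The polynomial $B-\psi_0(\beta-\alpha)^\ell$ vanishes on the curve together with its gradient, so it is divisible by $q^2$. Since $q(0,0)=0$, its homogeneous part of lowest degree has a multiple linear factor. Let $n$ be the least index with $a_n\ne0$. If $n<\ell$, this part is $a_nB_n$, which is impossible. Hence $n\ge\ell$, and by reality only $a_\ell$ is nonzero. So $\psi$ has order zero, that is, it is invariant under the rotations about the $z$-axis.
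\end{proof}

\end{document}
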